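\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}

\title{A direct proof of the existence of elliptic and non-hyperbolic closed characteristics on convex P-cyclic symmetric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it Let $\Sigma$ be a compact convex $C^2$ hypersurface in $\R^{2n}$, invariant under a matrix $P$ of finite order which rotates the $n$ symplectic coordinate planes by angles $\theta_i\in(0,2\pi)$. Liu, Wang and Zhang proved that $\Sigma$ carries an elliptic closed characteristic if no angle exceeds $\pi$, and a non-hyperbolic one under a weaker condition. We give a short self-contained proof of both theorems which uses no index theory. It consists in evaluating the second variation at a minimum of the dual action on the decaying solutions of the linearized system. If exactly $q$ angles exceed $\pi$, this yields a closed characteristic with at least $2n-4q$ Floquet multipliers on the unit circle.}
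\end{abstract}

\section{Introduction and main results}

Throughout, $n\geq2$ and $\Sigma\subset\R^{2n}$ is a compact $C^2$ hypersurface which bounds a convex set having the origin in its interior. Strict convexity will not be needed. We write $(a,b)$ for the Euclidean inner product, $I$ for the identity of $\R^{2n}$, and $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. Choose $\alpha\in(1,2)$ and put $H=j^\alpha$, where $j$ is the gauge function of $\Sigma$. This Hamiltonian is convex, positively homogeneous of degree $\alpha$, of class $C^1$ on $\R^{2n}$ and of class $C^2$ away from the origin.

Up to parametrization, the {\it closed characteristics} on $\Sigma$ are the solutions $(\tau,y)$ of
\begin{equation}\label{1.1}
\dot y=JH'(y),\qquad H(y)=1,\qquad y(\tau)=y(0),
\end{equation}
where we always take $\tau$ to be the minimal period. Let $\gamma_y$ solve $\dot\gamma_y=JH''(y(t))\gamma_y$ with $\gamma_y(0)=I$. The {\it Floquet multipliers} of $(\tau,y)$ are the eigenvalues of $\gamma_y(\tau)$. For a symplectic matrix $M$, let $e(M)$ be the number of its eigenvalues of modulus one, counted with algebraic multiplicity, and set $e(\tau,y)=e(\gamma_y(\tau))$. A closed characteristic is {\it elliptic} when $e(\tau,y)=2n$ and {\it hyperbolic} when $e(\tau,y)=2$.

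For $a\in\R^{2n}$, denote by $a_i\in\R^2$ the pair formed by its $i$-th and $(n+i)$-th coordinates. The symmetry considered here is
\begin{equation}\label{1.2}
P=R(\theta_1)\diamond\cdots\diamond R(\theta_n),\qquad \theta_i\in(0,2\pi),\qquad P^k=I\ \hbox{ for some }k\geq2.
\end{equation}
The notation means that $P$ rotates each $a_i$ by the angle $\theta_i$, just as $J$ rotates each $a_i$ by $\pi/2$. Thus $P$ is orthogonal and symplectic, it commutes with $J$, and $P-I$ is invertible. The hypersurface is called {\it P-cyclic symmetric} if $P\Sigma=\Sigma$. We put
\[
p={}^\#\{i\mid \theta_i\in(0,\pi]\},\qquad q={}^\#\{i\mid\theta_i\in(\pi,2\pi)\}=n-p .
\]

Closed characteristics exist by the theorems of Rabinowitz \cite{Rab} and Weinstein \cite{Wei} of 1978. It is conjectured that on a convex hypersurface one of them is always elliptic, cf.\ \cite{Eke2}, and \cite{LiO} for a recent account. This was confirmed by Ekeland \cite{Eke1} in 1986 under a pinching condition, by Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} in 1992 when $\Sigma=-\Sigma$, by Arnaud \cite{Arn} in 1999 when $\Sigma$ is invariant under $e^{2\pi J/k}$, and by Long and Zhu \cite{LoZ} in 2002 when there are finitely many closed characteristics. Abreu and Macarini \cite{AbM1} extended the results of \cite{DDE,Arn} to dynamically convex hypersurfaces. In 2019, Liu, Wang and Zhang \cite{LWZ} obtained the following two theorems for strictly convex $\Sigma$.

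\medskip
{\bf Theorem 1.1.} {\it If $P$ is as in (\ref{1.2}) with all $\theta_i\in(0,\pi]$, then every P-cyclic symmetric $\Sigma$ carries an elliptic closed characteristic.}

\medskip
{\bf Theorem 1.2.} {\it If $P$ is as in (\ref{1.2}) with $p-q\geq2$, then every P-cyclic symmetric $\Sigma$ carries a non-hyperbolic closed characteristic.}

\medskip
The proof in \cite{LWZ} builds an Ekeland index for the $P$ boundary condition, proves a conjugate point formula for it, identifies it with the Maslov $P$-index, and follows the $(P,\omega)$-index along the unit circle by means of splitting numbers. For free cyclic actions, Abreu and Macarini \cite{AbM2} gave another proof, with refinements and without strict convexity unless some $\theta_i=\pi$. It relies on equivariant symplectic homology and Bott's index function.

We prove the two theorems together, in the following form.

\medskip
{\bf Theorem 1.3.} {\it If $P$ is as in (\ref{1.2}), then every P-cyclic symmetric $\Sigma$ carries a closed characteristic $(\tau,y)$ such that $y(\R)=Py(\R)$ and $e(\tau,y)\geq 2(p-q)$.}

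\medskip
The orbit is the one used in \cite{LWZ}. It minimizes the Clarke--Ekeland dual action \cite{ClE,Eke2} under the condition $x(1)=Px(0)$. The new step is Lemma 3.1, an inequality for the monodromy matrix obtained by inserting a solution of the linearized system into the second variation. Its left side vanishes on the stable subspace, and its right side is $\sum\sin\theta_i\,|c_i|^2$, which explains the role of the angle $\pi$. This inequality replaces all of the index theory above. No lemma of \cite{LWZ} is assumed, and apart from calculus and linear algebra we need only Fenchel's inequality and the direct method.

The general idea of reading off stability from the boundary terms of a second variation on Jacobi fields is classical for closed geodesics, cf.\ Ballmann, Thorbergsson and Ziller \cite{BTZ}. Hu, Wu and Yang \cite[Section 4]{HWY} count Floquet multipliers of brake orbits in a related way, through subspaces on which a quadratic form vanishes.

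Section 2 produces the minimizing orbit and its second variation. Section 3 contains the inequality and the proofs of the theorems.

\section{A variational structure with P boundary value condition}

Fix $P$ as in (\ref{1.2}) and assume $P\Sigma=\Sigma$. Let $\beta=\alpha/(\alpha-1)>2$. For $u\in L^\beta=L^\beta((0,1),\R^{2n})$, let
\[
(\Pi u)(t)=\int_0^t u\,ds+(P-I)^{-1}\int_0^1u\,ds .
\]
This is the unique primitive $x$ of $u$ with $x(1)=Px(0)$. The bilinear form
\[
B(u,v)=\int_0^1(Ju,\Pi v)\,dt
\]
is symmetric, because $B(u,v)-B(v,u)=(J\Pi u,\Pi v)\big|_0^1$ and $P$ is symplectic.

The Legendre transform $H^*(\xi)=\sup_x\{(\xi,x)-H(x)\}$ is convex and lies between two positive multiples of $|\xi|^\beta$. Fenchel's inequality states that
\begin{equation}\label{2.1}
H(x)+H^*(\xi)\geq(\xi,x),\qquad\hbox{with equality if and only if }\xi=H'(x).
\end{equation}
The dual action is the functional
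\[
\psi(u)=\frac12B(u,u)+\int_0^1H^*(-Ju)\,dt,\qquad u\in L^\beta .
\]

{\bf Lemma 2.1.} {\it The functional $\psi$ has a minimum point $u$. The curve $x=\Pi u$ solves $\dot x=JH'(x)$ and never passes through the origin.}

\medskip
{\bf Proof.} Since $\Pi:L^\beta\to C([0,1],\R^{2n})$ is compact, the quadratic term of $\psi$ is weakly sequentially continuous. The other term is convex and continuous, hence weakly lower semicontinuous. As $\beta>2$, $\psi$ is coercive, so it has a minimum point $u$. If $e_1$ is the first basis vector, the curve $w(t)=e^{\theta_1tJ}e_1$ satisfies $w(1)=Pw(0)$ and $B(\dot w,\dot w)=-\theta_1<0$. Hence $\psi(s\dot w)<0$ for small $s>0$, and $u\neq0$.

With $x=\Pi u$, minimality says that for every $v\in L^\beta$,
\begin{equation}\label{2.2}
\frac12B(v,v)+\int_0^1\big[(Jv,x)+H^*(-Ju-Jv)-H^*(-Ju)\big]\,dt\geq0 .
\end{equation}
Take $v=s(JH'(x)-u)$ with $0<s\leq 1$, so that $-Ju-Jv=(1-s)(-Ju)+sH'(x)$. By the convexity of $H^*$ and the equality case of (\ref{2.1}), the integrand in (\ref{2.2}) is at most $-sg$, where
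\[
g=H(x)+H^*(-Ju)+(Ju,x)\geq0 .
\]
Since $B(v,v)=O(s^2)$, it follows that $g=0$ almost everywhere. By (\ref{2.1}) this means $-Ju=H'(x)$, that is, $\dot x=JH'(x)$. Finally, $H(x(t))$ is constant, and it is positive because $u\neq0$.\hfill\hb

\medskip
From now on $x$ is this curve and $A(t)=H''(x(t))$. For continuous curves $w,z:[0,1]\to\R^{2n}$, define the symmetric bilinear form
\begin{equation}\label{2.3}
Q(w,z)=\int_0^1(Aw,z)\,dt+B(JAw,JAz)=\int_0^1\big(Aw,\;z-\Pi(JAz)\big)\,dt .
\end{equation}

{\bf Lemma 2.2.} {\it The form $Q$ is positive semi-definite.}

\medskip
{\bf Proof.} Put $x_s=x+sz$ and apply (\ref{2.2}) to $v=J(H'(x_s)-H'(x))$. As $s\to0$ we have $v=sJAz+o(s)$ uniformly in $t$, since $H$ is $C^2$ near $x([0,1])$. Moreover $-Ju=H'(x)$ and $-Ju-Jv=H'(x_s)$. By the equality case of (\ref{2.1}) and Taylor's formula, the integrand in (\ref{2.2}) equals
\[
H(x)-H(x_s)+s(H'(x_s),z)=\frac{s^2}{2}(Az,z)+o(s^2),
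\]
again uniformly in $t$. So (\ref{2.2}) reads $\frac12s^2Q(z,z)+o(s^2)\geq0$.\hfill\hb

\section{Proof of the main results}

Let $\gamma$ solve $\dot\gamma=JA(t)\gamma$ with $\gamma(0)=I$, and consider the symplectic matrix
\[
M=P^{-1}\gamma(1).
\]

{\bf Lemma 3.1.} {\it Given $a\in\R^{2n}$, define $c\in\R^{2n}$ by
\begin{equation}\label{3.1}
(I-P^{-1})c=(M-I)a .
\end{equation}
Then
\begin{equation}\label{3.2}
(JMa,a)\geq\sum_{i=1}^n\sin\theta_i\,|c_i|^2 ,
\end{equation}
and equality implies $\gamma(1)c=c$.}

\medskip
{\bf Proof.} Let $z(t)=\gamma(t)a$, so that $\dot z=JAz$. Equation (\ref{3.1}) says exactly that $z(1)+c=P(z(0)+c)$. Hence $\Pi(JAz)=z+c$, and (\ref{2.3}) becomes
\begin{equation}\label{3.3}
Q(w,z)=-\int_0^1(Aw,c)\,dt\qquad\hbox{for every }w .
\end{equation}
Take $w=z$. Since $-Az=J\dot z$ and $z(1)-z(0)=(P-I)(a+c)$, we get
\[
Q(z,z)=\big(J(z(1)-z(0)),c\big)=\big(J(P-I)a,c\big)+(JPc,c).
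\]
As $P$ is symplectic, the first term on the right is
\[
\big(Ja,(P^{-1}-I)c\big)=-\big(Ja,(M-I)a\big)=(JMa,a).
\]
The second is $-\sum\sin\theta_i\,|c_i|^2$, because $JP$ rotates $c_i$ by $\theta_i+\pi/2$. Thus (\ref{3.2}) is the inequality $Q(z,z)\geq0$ of Lemma 2.2.

If equality holds, then $Q(w,z)=0$ for every $w$, since $Q$ is semi-definite. The choice $w=Ac$ in (\ref{3.3}) gives $A(t)c=0$ on $[0,1]$. So the constant $c$ solves the linearized system, and $\gamma(1)c=c$.\hfill\hb

\medskip
{\bf Proof of Theorem 1.3.}

{\bf Step 1.} {\it We have $e(M)\geq2(p-q)$.}

Let $E=\{a\in\R^{2n}\mid M^ma\to0\hbox{ as }m\to+\infty\}$ be the stable subspace of $M$. The eigenvalues $\lambda$ and $\lambda^{-1}$ of a symplectic matrix have the same algebraic multiplicity, so $e(M)=2n-2\dim E$. For $a\in E$, the number $(JMa,a)=(JM^{m+1}a,M^ma)$ is independent of $m$ and tends to zero. Hence the left side of (\ref{3.2}) vanishes on $E$.

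We claim that the linear map
\[
E\to\R^{2q},\qquad a\mapsto(c_i)_{\theta_i>\pi},
\]
with $c$ given by (\ref{3.1}), is injective. If $a$ lies in its kernel, all terms on the right of (\ref{3.2}) are non-negative. So equality holds in (\ref{3.2}), and $c_i=0$ unless $\theta_i=\pi$. Therefore $\gamma(1)c=c$ and $Pc=-c$, which give $Mc=-c$. But (\ref{3.1}) now reads $2c=(M-I)a$, so $c\in E$, and this forces $c=0$. Then $Ma=a$, and $a\in E$ forces $a=0$.

Consequently $\dim E\leq2q$ and $e(M)\geq2n-4q=2(p-q)$.

\medskip
{\bf Step 2.} {\it The curve $x$ yields a closed characteristic with $e(\tau,y)=e(M)$.}

Differentiating $H\circ P=H$ gives $H'(P\xi)=PH'(\xi)$ and $H''(P\xi)=PH''(\xi)P^{-1}$ for $\xi\neq0$. So the rule $x(t+1)=Px(t)$ extends $x$ to a non-constant $k$-periodic solution on $\R$, along which $A(t+1)=PA(t)P^{-1}$. The paths $\gamma(t+1)$ and $P\gamma(t)M$ solve the same linear system and agree at $t=0$, so they coincide. Hence $\gamma(k)=P^kM^k=M^k$.

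Let $\sigma$ be the minimal period of $x$ and write $k=l\sigma$ with $l$ a positive integer. Then $\gamma(\sigma)^l=M^k$. Taking positive powers does not change $e$, so $e(\gamma(\sigma))=e(M)$.

Finally, put $h=j(x(0))>0$ and
\[
y(t)=h^{-1}x(h^{2-\alpha}t),\qquad \tau=h^{\alpha-2}\sigma .
\]
By homogeneity, $(\tau,y)$ solves (\ref{1.1}) with minimal period $\tau$, and $\gamma_y(t)=\gamma(h^{2-\alpha}t)$. Thus $y(\R)=Py(\R)$ and $e(\tau,y)=e(M)\geq2(p-q)$.\hfill\hb

\medskip
{\bf Proof of Theorems 1.1 and 1.2.} In Theorem 1.1 we have $p=n$ and $q=0$, so Theorem 1.3 gives $e(\tau,y)=2n$. In Theorem 1.2 it gives $e(\tau,y)\geq4$.\hfill\hb

\end{document}
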